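\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ch}{\mathfrak{ch}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Rep}{\operatorname{Rep}}

\begin{document}
\title[The Mathur-Mukhi-Sen Theorem for arbitrary MLDEs]{Vertex operator algebras with two characters - the Mathur-Mukhi-Sen Theorem for arbitrary MLDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a strongly regular vertex operator algebra whose irreducible characters span a space of dimension $2$. We determine the structure of $V$ with no hypothesis on its modular linear differential equation, its central charge or the signs of its conformal weights. Either $V$ is the tensor product of the Yang-Lee model and a holomorphic vertex operator algebra, or it is the commutant of one of seven level $1$ affine algebras in a holomorphic vertex operator algebra. In dimension $3$ we show that if a negative conformal weight occurs then, up to a holomorphic tensor factor, $V$ is the Virasoro model of central charge $-68/7$ or the square of the Yang-Lee model. In particular, the reverse of the Yang-Lee category is not the module category of a strongly regular vertex operator algebra. The proofs use Wronskians and hypergeometric series attached to four-point functions.
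\end{abstract}
\maketitle

\section{Introduction}
The programme of Mathur, Mukhi and Sen~\cite{MMS1} sorts rational conformal field theories by the \textit{modular linear differential equation} (MLDE) that their characters solve. They treated the monic equation of order $2$, and Mason, Nagatomo and Sakai~\cite{MNS1} turned their analysis into a theorem on vertex operator algebras (VOAs). It says that a strongly regular VOA whose MLDE is monic of order $2$, with irreducible monodromy, is the Yang-Lee model $\Vir_{c_{2,5}}$ or an affine algebra $L_{\g}(1,0)$ with
\begin{equation}\label{seven}
\g\in\{A_1,\ A_2,\ G_2,\ D_4,\ F_4,\ E_6,\ E_7\},
\end{equation}
apart from possible exceptions of central charge $-6$, $-8$ or $-10$. The exceptions were removed in~\cite{MNS2}.

\medskip
In this paper we allow \textit{every} MLDE of order $2$, and we settle the case of negative conformal weights in order $3$ as well.

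\medskip
Earlier work beyond the monic case restricts the problem in one of two ways. The first is to bound the \textit{Wronskian index} $\ell$, which counts the zeros of the Wronskian of the characters and vanishes in the monic case. For $\ell<6$ the possible characters were found by Chandra and Mukhi~\cite{CM} and, for two simple modules, by Grady, Lam, Tener and Yamauchi~\cite{GLTY}. For $\ell\geq6$ there are infinitely many candidates with nonnegative integral coefficients~\cite{CM}. In order $3$, the work of Franc and Mason~\cite{FM} concerns monic equations.

The second way is to assume unitarity. Under this assumption Mukhi and Rayhaun~\cite{MR} realized the theories with two simple modules as commutants in holomorphic VOAs, and listed those with $c<25$; see also~\cite{R}. Recently Li and Liu~\cite{LL} proved that negative conformal weights do not occur if the module category is pseudo-unitary. This leaves the categories which are not pseudo-unitary, and they are our main concern.

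\medskip
The following assumptions and notation are in force throughout:
\begin{itemize}
\item[--] $V$ is a \textit{strongly regular} VOA (simple, self-dual, rational, $C_2$-cofinite, of CFT type) of central charge $c$, and $\Rep V$ is its category of modules.
\item[--] $\ch_V$ is the span of the characters of the simple $V$-modules.
\item[--] $\tilde c:=c-24h_{\min}$ is the effective central charge, $h_{\min}$ being the least conformal weight of a simple module. Thus $\tilde c\neq c$ if and only if some conformal weight is negative.
\item[--] A \textit{holomorphic} VOA is a strongly regular VOA with one simple module. We allow the trivial VOA $\CC$.
\item[--] $\Vir_{c_{2,p}}$ is the simple Virasoro VOA of central charge $c_{2,p}=1-3(p-2)^2/p$, so that $c_{2,5}=-22/5$ and $c_{2,7}=-68/7$.
\end{itemize}

\medskip\noindent
{\bf Main Theorem 1.} Suppose that $\dim\ch_V=2$. Then exactly one of the following holds.
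\begin{itemize}
\item[(a)] $\tilde c\neq c$, and $V\cong\Vir_{c_{2,5}}\otimes H$ for a holomorphic VOA $H$.
\item[(b)] Every simple module other than $V$ has positive conformal weight. For some $\g$ in~\eqref{seven}, $\Rep V$ is equivalent to $\Rep L_{\g}(1,0)$ with its braiding and twist reversed, and $V$ is the commutant of $L_{\g}(1,0)$ in a holomorphic VOA.
\end{itemize}
In both cases $\ch_V$ is an irreducible $SL_2(\ZZ)$-module.

\medskip\noindent
{\bf Main Theorem 2.} Suppose that $\dim\ch_V=3$ and $\tilde c\neq c$. Then there is a holomorphic VOA $H$ such that
\[
V\cong\Vir_{c_{2,7}}\otimes H\qquad\text{or}\qquad V\cong\Vir_{c_{2,5}}\otimes\Vir_{c_{2,5}}\otimes H.
\]

\medskip
Tensoring with a holomorphic VOA does not change $\dim\ch_V$ or $\tilde c-c$. So every $H$ occurs in Main Theorems 1(a) and 2, and holomorphic VOAs cannot be eliminated from the statements. We do not enumerate the commutants in (b). For instance, we do not decide whether the candidate with $\ell=4$ and $c=34$ in~\cite{CM} belongs to a VOA. Nor do we classify the case $\dim\ch_V=3$, $\tilde c=c$.

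\begin{cor}\label{cor}
\textup{(i)} If $\ch_V$ is the solution space of a monic MLDE of order $2$, irreducible or not, then $V$ is $\Vir_{c_{2,5}}$ or $L_{\g}(1,0)$ with $\g$ in~\eqref{seven}.

\noindent\textup{(ii)} Exactly five VOAs $V$ have $c\leq0$ and $\dim\ch_V\in\{2,3\}$, namely $\Vir_{c_{2,5}}$, $\Vir_{c_{2,5}}^{\otimes2}$, $\Vir_{c_{2,7}}$, and the tensor products of the last two with $L_{E_8}(1,0)$.

\noindent\textup{(iii)} If $V$ has at most three simple modules and $\Rep V$ is not pseudo-unitary, then $\Rep V$ is equivalent to $\Rep\Vir_{c_{2,5}}$ or $\Rep\Vir_{c_{2,7}}$. The reverses of these two categories are not braided equivalent to $\Rep V$ for any strongly regular $V$.
\end{cor}

Li and Liu~\cite{LL} showed that some modular categories are not of the form $\Rep V$. Their obstruction lies in the ribbon structure, and they point out that their example is realizable as a braided category. The obstruction in (iii) persists when the ribbon structure is forgotten.

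\medskip
Our approach is to apply the Wronskian to four-point functions on the sphere. This device is also due to Mathur, Mukhi and Sen~\cite{MMS2} (see also~\cite{MM}), who used it to compute correlators. Here it shows that a negative conformal weight must take the smallest value that the Wronskian permits. At that value the four-point function is hypergeometric, and we extract from it a Virasoro subalgebra which splits off as a tensor factor. The splitting result, Theorem~\ref{thmsplit}, holds with no restriction on the number of simple modules.

We also need some facts on modular categories with at most three distinct twists. These categories were classified by Schopieray~\cite{S}, and we include direct proofs of the special cases that we use. The last step in (b) is the gluing principle, used as in~\cite{MR}. Section~\ref{S1} contains the proof of Main Theorem 1, and Section~\ref{S2} those of Main Theorem 2 and the Corollary.

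\section{Proof of Main Theorem 1}\label{S1}
No assumption on $\dim\ch_V$ is made before Subsection~\ref{SStwo}.

\subsection{Modularity}
Let $M_0=V,M_1,\dots,M_{r-1}$ be the simple modules, with conformal weights $h_i$ and characters $Z_i$. The $h_i$ and $c$ are rational~\cite{DLM2}. Put
\[
\theta_i:=e^{2\pi ih_i},\qquad t_i:=e^{2\pi i(h_i-c/24)},\qquad T:=\operatorname{diag}(t_i).
\]
We call $\theta_i$ the \textit{twist} of $M_i$. We use the following facts from~\cite{Z,H2,DLN,EGNO}.

The category $\Rep V$ is modular. The vector $(Z_i)$ transforms under a unitary representation $\rho$ of $\Gamma:=SL_2(\ZZ)$ generated by $T$ and a symmetric matrix $S$. Complex conjugation of a column of $S$ corresponds to passing to the dual module. On vectors invariant under duality we have $S^2=(ST)^3=1$. The characters of the fusion ring are the maps $i\mapsto S_{ij}/S_{0j}$. The dimensions $d_i=S_{i0}/S_{00}$ are nonzero totally real algebraic integers, and
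\begin{equation}\label{gauss}
D:=\sum_id_i^2=S_{00}^{-2}=\Big|\sum_i\theta_id_i^2\Big|^2.
\end{equation}
In particular, if all twists equal $1$ then $D=1$ and $V$ is holomorphic.

Let $e_j$ be the standard basis of $\CC^r$. If $M_j$ is self-dual and $y:=Se_j$, the relations $S^2=(ST)^3=1$ give
\begin{equation}\label{rel}
Sy=e_j,\qquad STy=t_j^{-1}T^{-1}y,\qquad ST^{-1}y=t_jTy.
\end{equation}

Characters with distinct twists are linearly independent. Hence there are at most $\dim\ch_V$ distinct twists. \textit{If equality holds, then simple modules with equal twists have proportional characters, and so equal conformal weights.}

Let $\phi_i\geq1$ be the Frobenius-Perron dimension of $M_i$. Then $|d_i|\leq\phi_i$, and $\phi_i=1$ exactly when $M_i$ is a simple current. There is a unique index $o$ such that $\phi_i=S_{io}/S_{0o}$ for all $i$. Its column is real, so $M_o$ is self-dual, and
\begin{equation}\label{FP}
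\sum_i\phi_i^2=S_{0o}^{-2}=D/d_o^2.
\end{equation}
The category is \textit{pseudo-unitary} if $\sum\phi_i^2=D$. The next observation goes back to Gannon~\cite{G}.

\begin{lem}\label{lemo}
We have $S_{io}>0$ for all $i$, and $h_o=h_{\min}$.
\end{lem}
\begin{proof}
Let $\tau$ be purely imaginary, so that all characters are positive at $\tau$ and $-1/\tau$. From $Z_o(\tau)=S_{0o}\sum_i\phi_iZ_i(-1/\tau)$ we get $S_{0o}>0$. For each $j$ we then have $Z_j(\tau)\leq\sum_iZ_i(-1/\tau)\leq Z_o(\tau)/S_{0o}$. Letting $\tau\to i\infty$ gives $h_j\geq h_o$.
\end{proof}

\subsection{The Wronskian of four-point functions}
Let $W_0,\dots,W_3$ be simple modules. Let $u\in W_0'$ and $w_i\in W_i$ $(i=1,2,3)$ be homogeneous, of weights $k_0$ and $k_i$. Consider the series
\begin{align*}
&\langle u,\cY_1(w_1,1)\cY_2(w_2,z)w_3\rangle,&&0<|z|<1,\\
&\langle u,\cY_1(\cY_2(w_1,1-z)w_2,z)w_3\rangle,&&0<|1-z|<|z|,\\
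&\langle u,\cY_1(w_2,z)\cY_2(w_1,1)w_3\rangle,&&|z|>1,
\end{align*}
where $\cY_1,\cY_2$ are intertwining operators and $\cY_2$ takes values in a simple module $P$. We call these the \textit{blocks} at $0$, $1$ and $\infty$ with intermediate module $P$.

By Huang's convergence, associativity and commutativity theorems~\cite{H1}, the blocks converge in the indicated regions and continue analytically along all paths in $\CC\setminus\{0,1\}$. Moreover, each block at one of the three points continues to a linear combination of blocks at any other, with coefficients independent of $u$ and the $w_i$. So the three families span the same finite-dimensional space $\cF$ of multivalued functions, and $\cF$ is invariant under monodromy.

The subspace of weight $\lambda$ in $P$ contributes to the three kinds of block a constant multiple of
\begin{equation}\label{terms}
z^{\lambda-k_2-k_3},\qquad(1-z)^{\lambda-k_1-k_2}z^{k_0-k_3-\lambda},\qquad z^{k_0-k_2-\lambda}
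\end{equation}
respectively. For $0\neq f\in\cF$, the \textit{leading weight} of $f$ at one of the points $0,1,\infty$ is the least $\lambda$ that occurs in its expansion there. If $\dim\cF=n$, then exactly $n$ leading weights occur at each point.

\begin{lem}\label{lemW}
Suppose that $n:=\dim\cF\geq1$, and let $\Sigma$ be the sum of the $3n$ leading weights. Then
\[
\delta:=n(k_0+k_1+k_2+k_3)+\binom n2-\Sigma
\]
is a nonnegative integer. It is the number of zeros of the Wronskian of $\cF$ in $\CC\setminus\{0,1\}$.
\end{lem}
\begin{proof}
Write $\Sigma=\Sigma_0+\Sigma_1+\Sigma_\infty$. At each point, compute the Wronskian in a basis with distinct leading weights. By~\eqref{terms} and the Vandermonde determinant, its exact orders at $0$ and $1$ are
\[
a_0=\Sigma_0-n(k_2+k_3)-\tbinom n2,\qquad a_1=\Sigma_1-n(k_1+k_2)-\tbinom n2,
\]
and at $\infty$ it is asymptotic to a nonzero multiple of $z^{a_\infty}$, where $a_\infty=n(k_0-k_2)-\Sigma_\infty-\binom n2$. Monodromy multiplies the Wronskian by constants. So it is the product of $z^{a_0}(1-z)^{a_1}$ and a polynomial of degree $a_\infty-a_0-a_1=\delta$ which does not vanish at $0$ or $1$.
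\end{proof}

For a simple module $M$ of conformal weight $h$ we shall use two intertwining operators~\cite{FHL}. The first is
\[
A(w,z)v:=e^{zL(-1)}Y_M(v,-z)w\qquad(w\in M,\ v\in V).
\]
The second is its adjoint $B$, which maps $M'\otimes M$ to $V'\{z\}=V\{z\}$. We normalize it so that
\[
B(w',z)w=z^{-2h}\big(\langle w',w\rangle\vac+O(z)\big)\qquad(w'\in M'_h,\ w\in M_h).
\]
If $M$ is self-dual, we identify $M'$ with $M$ by an invariant form $(\ ,\ )$. If all $W_i$ equal $M$, there is then one block with $P=V$ at each point, up to a scalar. We call it the \textit{vacuum block}. It has $\cY_2=B$, and $\cY_1=A,Y_M,A$ respectively. For $w_i\in M_h$, the contributions of $V_0$ to the three vacuum blocks are
\begin{equation}\label{vac}
(w_2,w_3)(u,e^{L(-1)}w_1)z^{-2h},\quad(w_1,w_2)(u,w_3)(1-z)^{-2h},\quad(w_1,w_3)(u,e^{zL(-1)}w_2).
\end{equation}

\subsection{Bounds for the conformal weights}

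\begin{lem}\label{lembound}
Let $M$ be a simple module of conformal weight $h<0$. Suppose that $M\boxtimes M\cong V\oplus P_1\oplus\cdots\oplus P_m$, where the $P_j$ are pairwise nonisomorphic simple modules with nonintegral conformal weights $p_1\leq\cdots\leq p_m$. Then for some $n$ with $2\leq n\leq m+1$,
\[
3(p_1+\cdots+p_{n-1})\leq4nh+\binom n2.
\]
In particular, if $M\boxtimes M\cong V\oplus M$ and $5h\in\ZZ$, $h\notin\ZZ$, then $h=-1/5$.
\end{lem}
\begin{proof}
The module $M$ is self-dual. Choose $u,w_1,w_2,w_3\in M_h$ generically, so that all three expressions~\eqref{vac} are nonzero, and let $n=\dim\cF$. At each point one leading weight is $0$. The other $n-1$ belong to the span of the nonvacuum blocks. In this span, the blocks for $P_j,\dots,P_m$ span a subspace of codimension at most $j-1$ with leading weights $\geq p_j$. So the $j$th smallest of the $n-1$ leading weights is at least $p_j$. Lemma~\ref{lemW} now gives the inequality, and $n=1$ is impossible since $h<0$. In the last case the inequality reads $3h\leq8h+1$.
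\end{proof}

For simple currents of order $2$, the next Lemma was proved by Li and Liu~\cite{LL} using simple current extensions. Part (c) is also theirs.

\begin{lem}\label{lemJ}
\textup{(a)} Every simple current has nonnegative conformal weight.\\
\textup{(b)} A self-dual simple current of conformal weight $0$ is isomorphic to $V$.\\
\textup{(c)} If $\Rep V$ is pseudo-unitary then $\tilde c=c$.
\end{lem}
\begin{proof}
(a) Let $J$ have the least conformal weight $h$ among simple currents. Take $W_0=W_1=W_3=J$ and $W_2=J'$, and vectors of weight $h$ with $\langle u,w_1\rangle\langle w_2,w_3\rangle\neq0$. Then $\dim\cF=1$, and the intermediate modules at $0,1,\infty$ are $V,V,J\boxtimes J$. So $h\leq\Sigma\leq4h$, whence $h\geq0$.

(b) Let $J$ be such a module. Choose $w,w_3\in J_0$ with $(w,w_3)=1$. There is one block at each point, so for homogeneous $u\in J$
\[
f(z):=(u,A(w,1)B(w,z)w_3)=\kappa\,(u,Y_J(B(w,1-z)w,z)w_3)=\mu\,(u,A(w,z)B(w,1)w_3),
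\]
with $\kappa,\mu$ independent of $u$. By~\eqref{terms}, $f$ is a polynomial whose degree is at most the weight of $u$. Taking $u\in J_0$ and using~\eqref{vac}, we get $\mu=1$. For $u\in J_1$, the first and third expressions then give $f(z)=(u,L(-1)w)(1+z)$, while the second gives $f(1)=0$. Hence $L(-1)w=0$. So $w$ is vacuum-like and $J\cong V$ by~\cite[\S4.7]{LeL}.

(c) Here $|d_i|=\phi_i$ for all $i$, and $d_o^2=1$ by~\eqref{FP}. Thus $M_o$ is a simple current. Apply (a) and Lemma~\ref{lemo}.
\end{proof}

\subsection{Hypergeometric series and a Virasoro factor}
In this Subsection we prove the following result.

\begin{thm}\label{thmsplit}
Suppose that one of the following holds.

\smallskip\noindent
$(p=5)$ $V$ has a simple module $M$ of conformal weight $-1/5$ with $M\boxtimes M\cong V\oplus M$.

\smallskip\noindent
$(p=7)$ $V$ has simple modules $M,N$ of conformal weights $-2/7,-3/7$ with $M\boxtimes M\cong V\oplus N$ and $M\boxtimes N\cong M\oplus N$.

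\smallskip\noindent
Then $V\cong\Vir_{c_{2,p}}\otimes H$ for a strongly regular VOA $H$.
\end{thm}

We treat both cases together, writing $N:=M$ if $p=5$. Put
\[
x_s:=\frac{(s-1)(s+1-p)}{2p}\qquad(s\in\ZZ).
\]
Then $x_{p-s}=x_s$ and $x_{s+p}\equiv x_s\pmod\ZZ$, while $x_0,x_1,\dots,x_{(p-1)/2}$ are distinct modulo $\ZZ$. The conformal weights of $V,M,N$ are $x_1=0$, $h:=x_2$ and $x_3$. We have
\begin{equation}\label{num}
3x_3=8h+1,\qquad x_3>2h.
\end{equation}
When all $W_i$ equal $M$ we have $\dim\cF\leq2$. Each leading weight lies in $\ZZ_{\geq0}$ or $x_3+\ZZ_{\geq0}$, and if $\dim\cF=2$ there is one of each kind at each point.

\begin{lem}\label{lemtop}
The space $M_h$ is spanned by a vector $w$ with $(w,w)=1$, and
\[
(w,A(w,1)B(w,z)w)=z^{-2h}(1+\beta z^2+\cdots),\qquad\beta:=2h^2/c_{2,p}.
\]
\end{lem}
\begin{proof}
Let $w_1,w_2\in M_h$ be any nonzero vectors. Choose $u,w_3\in M_h$ such that $(u,w_1)(w_2,w_3)\neq0$. Then $0$ is a leading weight at $z=0$. If $\dim\cF=1$, Lemma~\ref{lemW} gives $2x_3\leq4h$, contrary to~\eqref{num}. So $\dim\cF=2$ and $3x_3\leq\Sigma\leq8h+1$. By~\eqref{num} we get $\delta=0$, and the leading weights are $0$ and $x_3$ at each point. At $z=1$ this forces $(w_1,w_2)\neq0$, by~\eqref{vac}. Thus no two nonzero vectors of $M_h$ are orthogonal, and $\dim M_h=1$.

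Now take all four vectors equal to $w$. Since $\delta=0$, $\cF$ is the solution space of a Fuchsian equation of order $2$ which is singular only at $0,1,\infty$. Its exponents are $\{-2h,x_3-2h\}$ at $0$ and $1$, and $\{0,x_3\}$ at $\infty$. Such an equation is determined by its exponents, so the vacuum block at $0$ is
\[
z^{-2h}(1-z)^{-2h}\,{}_2F_1(-4h,\,x_3-4h,\,1-x_3;\,z).
\]
For $p=5$ and $p=7$ we compute
\begin{align*}
(1-z)^{2/5}\,{}_2F_1(\tfrac45,\tfrac35,\tfrac65;z)&=1-\tfrac1{55}z^2+\cdots,\\
(1-z)^{4/7}\,{}_2F_1(\tfrac87,\tfrac57,\tfrac{10}7;z)&=1-\tfrac2{119}z^2+\cdots.
\end{align*}
In both cases the coefficient of $z^2$ is $2h^2/c_{2,p}$.
\end{proof}

Write $b(z):=z^{2h}B(w,z)w=\vac+b_1z+b_2z^2+\cdots$, with $b_n\in V_n$. The operator $B$ is unique up to a scalar, so skew-symmetry shows that $b(z)$ is proportional to $e^{zL(-1)}b(-z)$. Comparing the first two terms gives $b_1=0$. For $n\geq1$ we have
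\[
L(n)B(w,z)w=\big(z^{n+1}\partial_z+(n+1)hz^n\big)B(w,z)w,
\]
so that $L(1)b_2=0$ and $L(2)b_2=h\vac$. Define
\[
e:=(h/\beta)\,b_2,\qquad Y(e,z)=\sum_nL^e(n)z^{-n-2}.
\]
By Lemma~\ref{lemtop}, the zero mode of $b_2$ acts on $w$ as $\beta$. Hence
\begin{equation}\label{e}
L(1)e=0,\qquad L(2)e=\tfrac12c_{2,p}\vac,\qquad L^e(0)w=hw.
\end{equation}

\begin{lem}\label{lemlevel}
We have $L^e(-1)w=L(-1)w$ and $L^e(-2)w\in L(-1)M$.
\end{lem}
\begin{proof}
Let $j\in\{1,2\}$, let $u\in M_{h+j}$ satisfy $L(1)u=0$, and take $w_1=w_2=w_3=w$. The expressions~\eqref{vac} vanish and $b_1=0$, so every integral leading weight is at least $2$.

Suppose that the vacuum block at $0$ is nonzero. Lemma~\ref{lemW} gives
\[
2+2x_3\leq4h+j\quad\text{if }\dim\cF=1,\qquad6+3x_3\leq8h+2j+1\quad\text{if }\dim\cF=2.
\]
Both contradict~\eqref{num}. So this block vanishes, and in particular $(u,A(w,1)e)=0$. As $L(1)u=0$, this says that $(u,L^e(-j)w)=0$. The orthogonal complement of $\ker L(1)$ in $M_{h+j}$ is $L(-1)M_{h+j-1}$. Hence $L^e(-j)w\in L(-1)M$.

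In particular $L^e(-1)w=\kappa L(-1)w$ for a scalar $\kappa$. Apply $L(1)$. Since $[L(1),L^e(-1)]=2L^e(0)$, we get $2h=2\kappa h$, and $\kappa=1$.
\end{proof}

Let $\omega$ be the conformal vector of $V$ and put $\omega':=\omega-e$. By~\eqref{e} and Lemma~\ref{lemlevel}, $\omega'_{(n)}w=0$ for all $n\geq0$. The commutator formula therefore shows that
\begin{equation}\label{comm}
[\omega'_{(m)},\cY(w,z)]=0\qquad\text{for every $m\in\ZZ$ and every intertwining operator $\cY$.}
\end{equation}
Applying this to $B(w,z)w$ gives $\omega'_{(n)}e=0$, that is $e_{(n)}e=\omega_{(n)}e$, for $n\geq0$. By~\eqref{e}, \textit{$e$ is a Virasoro vector of central charge $c_{2,p}$ which commutes with $\omega'$.} Let $U$ be the vertex subalgebra generated by $e$. It is a quotient of the universal Virasoro VOA, so $U_1=0$.

For a $V$-module $W$, let $W^\circ$ be the subspace annihilated by all $\omega'_{(n)}$ with $n\geq0$. It is a graded $U$-submodule on which $L^e(n)=L(n)$ for $n\geq-1$. By~\eqref{comm}, the operators $\cY(w,z)$ respect these subspaces. Call a homogeneous vector \textit{primary} if it is nonzero and annihilated by all $L(n)$ with $n\geq1$.

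Since $4h+2=6/p$, the vector $\big(L(-1)^2-\frac2pL^e(-2)\big)w\in M^\circ$ is annihilated by $L(1)$. It lies in $L(-1)M$ by Lemma~\ref{lemlevel}. As $2h\notin\ZZ$, $M$ is a direct sum of irreducible Verma modules for $\langle L(0),L(\pm1)\rangle$, so that $\ker L(1)\cap L(-1)M=0$. Thus
\[
L(-1)^2w=\tfrac2pL^e(-2)w.
\]
Let $v\in W^\circ$ be primary of weight $x_s$, and put $g(z):=\cY(w,z)v$. The iterate formula for $\cY(L^e(-2)w,z)$ now gives the equation of Belavin, Polyakov and Zamolodchikov~\cite{BPZ}:
\begin{equation}\label{bpz}
g''+\frac2p\Big(\frac{g'}z-\frac{x_sg}{z^2}\Big)=\frac2p\sum_{k\geq1}z^{k-2}L^e(-k)g.
\end{equation}
The indicial roots of the left side are
\begin{equation}\label{roots}
x_{s+1}-x_s-h=\frac{s-1}p,\qquad x_{s-1}-x_s-h=1-\frac{s+1}p.
\end{equation}
So a coefficient of $g$ whose weight is not $x_{s\pm1}$ lies in the $U$-module generated by the earlier coefficients. If $g\neq0$, its first nonzero coefficient has weight $x_{s+1}$ or $x_{s-1}$, and it is primary by the commutator formula.

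\begin{lem}\label{lemsimple}
$U$ is simple, that is, $U\cong\Vir_{c_{2,p}}$.
\end{lem}
\begin{proof}
For $W\in\{V,M,N\}$, let $K_W$ be the $U$-module generated by the intersection of $W^\circ$ with the top level of $W$. Thus $K_V=U$.

First, if $\cY(w,z)$ maps $W$ to $P$, with $W,P\in\{V,M,N\}$, then its coefficients map $K_W$ into $K_P$. By the commutator formula it suffices to check this on a generator $v$. It has weight $x_s$ with $1\leq s\leq(p-1)/2$. Each of $x_{s\pm1}$ is one of $x_0,\dots,x_{(p-1)/2}$, and these are distinct modulo $\ZZ$. So a nonzero coefficient of $\cY(w,z)v$ of weight $x_{s\pm1}$ lies in the top level of $P$, and hence in $K_P$. The other coefficients lie in $K_P$ by~\eqref{bpz} and induction.

Suppose that $U$ is not simple. The maximal ideal of the universal Virasoro VOA of central charge $c_{2,p}$ is generated by a primary vector of weight $p-1=x_{2p-1}$ (see~\cite{W}). So $U$ contains a primary vector of this weight. We claim that for each $s=2p-1,2p-2,\dots,p+1$, some $K_W$ contains a primary vector of weight $x_s$. Since $x_{p+1}=1$, this will contradict $U_1=0$.

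Let $v\in K_W$ be primary of weight $x_s$, where $p+1<s\leq2p-1$. We have to produce a primary vector of weight $x_{s-1}$.

If $s=2p-1$ then $W=V$, and $A(w,z)v\neq0$ because $V$ and $M$ are simple~\cite[Proposition~11.9]{DL}. Its first nonzero coefficient cannot have weight $x_{2p}$, because $x_{2p}\equiv x_0\not\equiv h\pmod\ZZ$. So it has weight $x_{2p-2}$.

Now let $p+1<s<2p-1$. Then $x_s\notin\ZZ$, so $W\neq V$. Thus $M\boxtimes W\cong P\oplus Q$, where $P,Q\in\{V,M,N\}$ have conformal weights that are distinct modulo $\ZZ$. Let $\cY_P,\cY_Q$ be the corresponding intertwining operators. If $\cY_P(w,z)v$ and $\cY_Q(w,z)v$ are both nonzero, their first nonzero coefficients have different weights, and one of these is $x_{s-1}$, as required.

So suppose that $\cY_Q(w,z)v=0$. Form $\cF$ with $w_1=w_2=w$, $w_3=v$, and $u\in W'$ of weight $x_s$ with $\langle u,v\rangle\neq0$. The block $\langle u,Y_W(B(w,1-z)w,z)v\rangle$ has leading weight $0$ at $z=1$. At $0$ and $\infty$, only the block with intermediate module $P$ survives. Hence $\dim\cF=1$ and $\cY_P(w,z)v\neq0$, and the leading weights at $0$ and $\infty$ both lie in $x_{s+\epsilon}+\ZZ$ for one sign $\epsilon$. The integrality of $\delta$ in Lemma~\ref{lemW} gives $2(x_{s+\epsilon}-x_s-h)\in\ZZ$. By~\eqref{roots} this means $s\equiv\pm1\pmod p$, which is false. The claim follows.
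\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmsplit}]
By Lemma~\ref{lemsimple}, $U$ is regular, and its simple modules have conformal weights $x_1,\dots,x_{(p-1)/2}$ (\cite{W,DLM1}). So $V$ and $M$ are direct sums of these modules. The operator $\omega'_{(1)}=L(0)-L^e(0)$ acts semisimply on $M$, with eigenvalues congruent modulo $\ZZ$ to numbers $h-x_s$. These numbers are
\[
-\tfrac15,\ 0\quad(p=5),\qquad\qquad-\tfrac27,\ 0,\ \tfrac17\quad(p=7).
\]
Suppose that $V$ contains a simple $U$-module other than $U$. Then $V$ contains an eigenvector $v$ of $\omega'_{(1)}$ with eigenvalue congruent to $\frac15$ if $p=5$, and to $\frac27$ or $\frac37$ if $p=7$. By~\eqref{comm} we get $A(w,z)v=0$, which is impossible by~\cite[Proposition~11.9]{DL}.

So $V$ is a sum of copies of $U$, and $V\cong U\otimes H$ where $H$ is the commutant of $U$, with conformal vector $\omega'$. As a tensor factor of $V$, $H$ is simple, self-dual, $C_2$-cofinite and of CFT type. If $X$ is an admissible $H$-module then $U\otimes X$ is a semisimple $V$-module, and so $X$ is semisimple. Thus $H$ is rational.
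\end{proof}

\subsection{Two twists}\label{SStwo}
The categorical content of the next Lemma is contained in~\cite{S}.

\begin{lem}\label{lemtwo}
Suppose that there are exactly two distinct twists, $1$ and $\theta$. Then $r=2$ or all simple modules are simple currents. If moreover $\dim\ch_V=2$, then $V$ is the only simple module of twist $1$, and $\Rep V$ has one of the types in Table~\ref{tab}.
\end{lem}

\begin{table}[htbp]
\begin{center}
\begin{tabular}{c|c|c|c|c}
Type&Fusion rules&$d_i\ (i\neq0)$&$\theta$&$\g$\\
\hline
I&$\ZZ/2$&$\pm1$&$\pm i$&$A_1,\ E_7$\\
II&$\ZZ/3$&$1$&$e^{\pm2\pi i/3}$&$A_2,\ E_6$\\
III&$(\ZZ/2)^2$&$\pm1$&$-1$&$D_4$\\
IV&$M\boxtimes M\cong V\oplus M$&$(1+\sqrt5)/2$&$e^{\pm4\pi i/5}$&$G_2,\ F_4$\\
V&$M\boxtimes M\cong V\oplus M$&$(1-\sqrt5)/2$&$e^{\pm2\pi i/5}$&none
\end{tabular}
\end{center}
\caption{The types, and the $\g$ for which $L_{\g}(1,0)$ has each type}\label{tab}
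\end{table}

\begin{proof}
We begin with two remarks. If $d_i^2=1$ for all $i$, then $\sum\phi_i^2=r$ by~\eqref{FP}, so all simple modules are simple currents. If $V$ is the only simple module of twist $1$, then~\eqref{gauss} reads $1+E=|1+\theta E|^2$ with $E:=\sum_{i\neq0}d_i^2$, so that
\begin{equation}\label{E}
E=1-\theta-\theta^{-1}.
\end{equation}

\noindent\textbf{Case $\theta=-1$.} The second Frobenius-Schur indicator $\nu_k$ is $\pm1$ if $M_k$ is self-dual, and $0$ otherwise. Bantay's formula (see~\cite{NS1}), in which $N_{ij}^k$ are the fusion rules, gives
\[
\nu_k=D^{-1}\sum_{i,j}N_{ij}^kd_id_j(\theta_i/\theta_j)^2=d_k.
\]
So every $M_k$ is a self-dual simple current. If $\dim\ch_V=2$, a simple module of twist $1$ has conformal weight $0$, and so it is $V$ by Lemma~\ref{lemJ}(b). Then $E=3$, and we have type III.

\smallskip\noindent
\textbf{Case $\theta\neq-1$.} We have $T+t_0^2\theta T^{-1}=t_0(1+\theta)$. Apply this to $y=Se_0$, multiply by $S$ and use~\eqref{rel}. At an index $i$ with $\theta_i=1$ we obtain
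\[
(t_0^{-2}+t_0^4\theta)S_{i0}=t_0(1+\theta)\delta_{i0}.
\]
Taking $i=0$ shows that the first factor is nonzero. As $S_{i0}\neq0$, no other index has twist $1$. So~\eqref{E} holds.

The average of the conjugates of a totally positive algebraic integer is at least $1$, with equality only for the integer $1$. The average of the conjugates of $1-\theta-\theta^{-1}$ is $2$ if $\theta$ has order $3$, and less than $2$ if $\theta$ has larger order. So either $r=2$, or $r=3$, $\theta^3=1$ and all $d_i^2=1$. The latter is type II.

If $r=2$, write $M_1\boxtimes M_1\cong V\oplus mM_1$, so that $E=d_1^2=1+md_1$. If $m\geq1$, the two roots of this quadratic equation are conjugate, and each has square less than $3$ by~\eqref{E}. Hence $m\leq1$. Solving~\eqref{E} for $\theta$ gives types I, IV and V.
\end{proof}

\subsection{Proof of Main Theorem 1}
Let $\dim\ch_V=2$. There are exactly two twists, so Lemma~\ref{lemtwo} applies. The simple modules other than $V$ have a common conformal weight $h\notin\ZZ$.

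\medskip\noindent
\textbf{Case $h<0$.} Types I--IV are pseudo-unitary, so they are excluded by Lemma~\ref{lemJ}(c). In type V we have $5h\in\ZZ$, and $h=-1/5$ by Lemma~\ref{lembound}. By Theorem~\ref{thmsplit}, $V\cong\Vir_{c_{2,5}}\otimes H$. Both $V$ and $\Vir_{c_{2,5}}$ have two simple modules, so $H$ is holomorphic. This is (a).

\medskip\noindent
\textbf{Case $h>0$.} By Lemma~\ref{lemo} we have $o=0$. Thus all $d_i$ are positive, and the type is one of I--IV. A pointed modular category with positive dimensions is determined by its group of simple objects and their twists~\cite[\S8.4]{EGNO}, and a modular category of type IV is determined by $\theta$ (\cite{O,RSW}). For the seven Lie algebras~\eqref{seven}, the nonvacuum simple modules of $L:=L_{\g}(1,0)$ have conformal weights
\[
\tfrac14,\ \tfrac13,\ \tfrac25,\ \tfrac12,\ \tfrac35,\ \tfrac23,\ \tfrac34
\]
respectively. Choose $\g$ so that this weight is congruent to $-h$. There is then a ribbon equivalence $F$ from the reverse of $\Rep V$ to $\Rep L$.

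We now use the gluing theorem (\cite{HKL,CKM}; the form needed here is stated in~\cite[Proposition~3.1]{LL}). Given such an equivalence between strongly regular VOAs whose nonvacuum simple modules have positive conformal weights,
\[
H:=\bigoplus_iM_i\otimes F(M_i')
\]
is a holomorphic VOA extending $V\otimes L$. The commutant of $L$ in $H$ is the multiplicity space of the vacuum $L$-module, which is $V$. This is (b).

\medskip
Finally, a $\Gamma$-invariant line in $\ch_V$ would be a $T$-eigenline, so it would be spanned by $Z_0$ or $Z_1$. In both cases the numbers $S_{0i}$ with $i\neq0$ are nonzero and of one sign. So $Z_0(-1/\tau)$ involves $Z_1$, and $Z_1(-1/\tau)$ involves $Z_0$. Hence $\ch_V$ is irreducible. \qed

\section{Proof of Main Theorem 2}\label{S2}
In the first two Subsections we assume that $\dim\ch_V=3$ and $\tilde c\neq c$. By Lemmas~\ref{lemo} and~\ref{lemJ}, $h_o<0$ and $\Rep V$ is not pseudo-unitary. By Lemma~\ref{lemtwo} there are exactly three distinct twists. They divide the indices into three \textit{classes}, and the characters in each class are proportional. In particular $\theta_o\neq1$.

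\subsection{The number of simple modules}
We use Galois symmetry in the following form~\cite[Theorem~II]{DLN}. Let $n$ be the order of $T$. Then $\rho$ factors through $SL_2(\ZZ/n)$ and is defined over $\QQ(e^{2\pi i/n})$. Let $\sigma$ be the automorphism which raises $n$th roots of unity to the power $a$. Then $G_\sigma:=\rho(\operatorname{diag}(a,a^{-1}))$ is a signed permutation matrix, and the associated permutation $\hat\sigma$ satisfies
\[
\sigma(S_{ij}/S_{0j})=S_{i\hat\sigma(j)}/S_{0\hat\sigma(j)},\qquad t_{\hat\sigma(j)}=t_j^{a^2}.
\]

\begin{lem}\label{lemrank}
$V$ has at most four simple modules.
\end{lem}
\begin{proof}
Neither the $d_i$ nor the $\phi_i$ are all rational. For otherwise $\Rep V$ would be pseudo-unitary, by~\eqref{FP} in the first case and by~\cite[Proposition~8.24]{ENO} in the second. So neither $0$ nor $o$ is fixed by all $\hat\sigma$.

Let $R\subseteq\CC^r$ be the span of the values of the vector $(Z_i(\tau))$. It is $\Gamma$-invariant. It has a basis of three $T$-eigenvectors, each positive on one class and zero elsewhere. By Lemma~\ref{lemo}, the image of each basis vector under $S$ has positive $o$th coordinate. So every nonzero invariant subspace of $R$ contains the basis vector of the class of $o$. Since $\rho$ is unitary, $R$ is irreducible. Every one-dimensional character of $\Gamma$ has order dividing $12$, so the product of the three eigenvalues of $T$ is a $12$th root of unity.

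Suppose that $t_0^{12}=t_o^{12}=1$. Then $n\mid12$, and $R$ is a tensor product of irreducible representations of $SL_2(\ZZ/3)$ and $SL_2(\ZZ/4)$, one of which has dimension $1$. So the twists are all cube roots or all fourth roots of unity. The $d_i$ are real and lie in the field generated by the twists~\cite{NS2}. Hence they are rational, a contradiction. We may therefore choose $k\in\{0,o\}$ with $t_k^{12}\neq1$.

We claim that $k$ is alone in its class. The vector $y=Se_k$ has no zero coordinate. Since $T$ has three eigenvalues, \eqref{rel} shows that $e_k$ and the restrictions of $y$ to the three classes span an invariant subspace. Its orthogonal projection to $R$ is nonzero, so it contains a copy of $R$. If $k$ were not alone, this subspace would have dimension $4$, with the eigenvalue $t_k$ occurring twice. Then $t_k$ would be a value of a one-dimensional character of $\Gamma$, contrary to $t_k^{12}\neq1$.

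Thus $e_k\in R$. Each $G_\sigma$ preserves $R$, so every index in the Galois orbit of $k$ is alone in its class. The orbit has at least two elements, and if it has three then $r=3$. So assume that it is $\{k,k'\}$. Let $I$ be the third class, with basis vector $y_I\in R$. We may assume that $|I|\geq2$.

The orthogonal complement $R^\perp$ is nonzero and supported on $I$, so $T$ acts on it as a scalar $t_I$. As $\Gamma$ is generated by the conjugates of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, it acts on $R^\perp$ by a one-dimensional character. Hence $t_I^{12}=1$ and $(t_kt_{k'})^{12}=1$. Write $t_{k'}=t_k^{a^2}$ with $a$ prime to $6n$. Since $a^2+1\equiv2\pmod{24}$, the order $m$ of $t_k$ is divisible by neither $16$ nor $9$. Since the orbit has two elements, $(\ZZ/m)^\times$ contains exactly two squares. It follows that $5\mid m\mid120$, and so $5\mid n\mid120$.

Choose $\sigma$ with $a\equiv2\pmod5$ and $a\equiv1\pmod{24}$. Then $\hat\sigma$ interchanges $k$ and $k'$. Moreover $G_\sigma=\rho(\gamma)$, where $\gamma$ lies in the direct factor $SL_2(\ZZ/5)$ and $\gamma^2$ is central of order $2$. This factor is perfect, so it acts trivially on $R^\perp$ and with determinant $1$ on $R$. As $\dim R=3$, $\gamma^2$ acts trivially on $R$, and $\gamma$ has eigenvalues $1,-1,-1$ there. Its trace on $\CC e_k\oplus\CC e_{k'}$ is $0$, so $G_\sigma y_I=-y_I$. Since $y_I$ is positive on $I$, $G_\sigma$ acts on $\CC^I=\CC y_I\oplus R^\perp$ as the negative of a permutation matrix. Its trace there is $-1+(|I|-1)$, which is therefore at most $0$. So $|I|\leq2$.
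\end{proof}

\subsection{Proof of Main Theorem 2}
Modular data of rank at most $4$ are classified in~\cite{RSW}; see~\cite{NRW} for lists that include the nonunitary cases. The data of rank $3$ or $4$ which are not pseudo-unitary are Galois conjugates of the integer-spin part of affine $\mathfrak{sl}_2$ at level $5$ or $7$, or products of two data of rank $2$. Level $7$ has four distinct twists, so two cases remain.

\medskip\noindent
\textbf{Case $r=3$.} The simple modules $V,M,N$ satisfy
\[
M\boxtimes M\cong V\oplus N,\qquad M\boxtimes N\cong M\oplus N,\qquad N\boxtimes N\cong V\oplus M\oplus N.
\]
For some $k\in\{\pm1,\pm2,\pm3\}$ we have $h_M\equiv-2k/7$ and $h_N\equiv-3k/7\pmod\ZZ$, and
\[
S=S_{00}\begin{pmatrix}1&d_M&d_N\\d_M&-d_N&1\\d_N&1&-d_M\end{pmatrix},\qquad d_M=-2\cos\frac{2\pi k}7,\quad d_N=d_M^2-1.
\]
The column of constant sign is that of $N$ if $k=\pm1$, of $M$ if $k=\pm2$, and of $V$ if $k=\pm3$. The last possibility is excluded by $h_o<0$. In the other two, $h_o\equiv\pm3/7$, and so $h_o\leq-3/7$. Note that if $h_M<0$, then Lemma~\ref{lembound} gives
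\begin{equation}\label{MM}
3h_N\leq8h_M+1.
\end{equation}

If $M_o=M$ then $h_M\leq h_N$, and~\eqref{MM} gives $h_M\geq-1/5$, a contradiction. So $M_o=N$. Apply Lemma~\ref{lembound} to $N$. The value $n=2$ would give $h_N\geq-1/5$. So $n=3$, and
\[
h_M\leq3h_N+1\leq-2/7.
\]
Now~\eqref{MM} applies and gives $h_M-1\leq3h_N\leq8h_M+1$, so that $h_M\geq-2/7$. Hence $h_M=-2/7$ and $h_N=-3/7$. By Theorem~\ref{thmsplit}, $V\cong\Vir_{c_{2,7}}\otimes H$. Counting simple modules shows that $H$ is holomorphic.

\medskip\noindent
\textbf{Case $r=4$.} The simple modules are $V,M_1,M_2,M_1\boxtimes M_2$, with twists $1,\theta_1,\theta_2,\theta_1\theta_2$. Only three twists are distinct, so $\theta_2=\theta_1^{\pm1}$. One factor is not pseudo-unitary, so both factors have type V in Table~\ref{tab}. Then $M_o=M_1\boxtimes M_2$, and $\theta_o\neq1$ forces $\theta_1=\theta_2$. Thus $h_1=h_2\equiv\pm1/5$ and $h_o\equiv\pm2/5\pmod\ZZ$, so that $h_o\leq-2/5$.

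Suppose that $h_1>0$, so that $h_1\geq1/5$. We have $M_o\boxtimes M_o\cong V\oplus M_o\oplus M_1\oplus M_2$. According as $n=2,3$ or $4$, Lemma~\ref{lembound} gives
\[
0\leq5h_o+1,\qquad3h_1\leq9h_o+3\qquad\text{or}\qquad6h_1\leq13h_o+6.
\]
All three are false. So $h_1<0$, and $h_1=-1/5$ by Lemma~\ref{lembound}. By Theorem~\ref{thmsplit}, $V\cong\Vir_{c_{2,5}}\otimes\widetilde V$, where $\widetilde V$ has two simple modules and least conformal weight $h_o+1/5<0$. By Main Theorem 1, $\widetilde V\cong\Vir_{c_{2,5}}\otimes H$ with $H$ holomorphic. This proves Main Theorem 2. \qed

\subsection{Proof of Corollary~\ref{cor}}
A strongly regular VOA other than $\CC$ has $\tilde c>0$~\cite{DM1}. A holomorphic VOA has central charge in $8\ZZ$, and the only one of central charge $8$ is $L_{E_8}(1,0)$~\cite{DM2}.

(i) The monodromy is irreducible by Main Theorem 1. In case (b) we have $c=\tilde c>0$, and~\cite[Main Theorem~1]{MNS1} shows that $V$ is one of the seven affine algebras. In case (a) the indicial roots are $-c/24$ and $-1/5-c/24$. For a monic equation their sum is $1/6$. So $c=-22/5$ and $H=\CC$.

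(ii) Here $c\leq0<\tilde c$. Apply the Main Theorems and compare central charges.

(iii) We have $o\neq0$. By Table~\ref{tab} and the rank $3$ data above, the twists are pairwise distinct. So $\dim\ch_V=r$ and $h_o<0$, and the Main Theorems give the first assertion. The two categories have no nontrivial invertible objects, so their twists are determined by their braidings. The twists of a reverse category are the complex conjugates of the original ones, and in both cases these form a different set. The second assertion follows. \qed

\end{document}
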